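\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\hh}{\widehat{h}}

\begin{document}
\title{\textsf{\bfseries Local Updates Accelerate Nonconvex Decentralized Optimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
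\maketitle

\begin{abstract}
Local updates are known to save communication, even with exact gradients, when the local costs are strongly convex or similar to each other. For nonconvex and heterogeneous costs, existing analyses shrink the stepsize in proportion to the number of local updates, so that these updates only average out noise.

We show that local updates also accelerate nonconvex problems. Let the local costs be $L$-smooth with curvature at least $-\ell$, and let $\rho$ be the spectral gap of the network. The unmodified Local Exact-Diffusion (LED) method comes near an $\eps$-stationary point in $\cO((\sqrt{L\ell/\rho}+\ell/\rho)/\eps)$ rounds. Its previous guarantee was $\cO(L/(\rho\eps))$. No similarity assumption is made. A matching lower bound shows that, for $\rho\ge\ell/L$, no span method does better, however many local updates it uses. The result holds with stochastic gradients, where it retains linear speedup, and over random time-varying networks. It also covers VRL-SGD and SCAFFOLD, and it gives an accelerated linear rate when the average cost satisfies the Polyak--{\L}ojasiewicz condition.
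\end{abstract}

\section{Introduction}
A network of $N$ nodes wishes to solve
\begin{equation}\label{prob}
\min_{x\in\real^m}\ f(x)\triangleq\frac1N\sum_{i=1}^N f_i(x),\qquad f_i(x)\triangleq\Ex[F_i(x;\xi_i)].
\end{equation}
Node $i$ has access only to $f_i$ and communicates only with its neighbors. Locally updated methods take $\tau$ gradient steps between two exchanges.

Alghunaim \cite{led} introduced one such method, \textsf{LED}, which sends one vector per link and is not biased by differences among the $f_i$. For nonconvex costs, \cite{led} shows that the squared gradient norm falls to $\eps$ after
\begin{equation}\label{oldrate}
\cO\Big(\frac{L\Delta\sigma^2}{N\tau\eps^2}+\frac{L\Delta\sigma}{\sqrt{\rho\tau}\,\eps^{3/2}}+\frac{L\Delta}{\rho\eps}\Big)
\end{equation}
rounds. Here $\sigma^2$ is the noise variance and $\Delta$ measures the initial error. For $\sigma=0$ this bound does not depend on $\tau$. Yet the noiseless nonconvex experiments in \cite{led} show savings from local updates on well-connected networks. That paper leaves two questions open: what local updates gain without strong convexity, and whether \textsf{LED} works on random time-varying graphs.

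We address both. The relevant quantity is the amount $\ell$ of negative curvature. Every $L$-smooth cost has $\ell\le L$, and often $\ell\ll L$. An example is a convex loss with a mild nonconvex regularizer, which is the test problem of \cite{led}.

\subsection{Related works}
\textsf{SCAFFOLD} \cite{scaffold}, \textsf{VRL-SGD} \cite{vrl}, $K$-\textsf{GT} \cite{kgt} and \textsf{LED} all correct the drift caused by local updates. Their general nonconvex analyses use stepsizes of order at most $1/(L\tau)$. The stepsize of the recent method in \cite{liu26} also scales as $1/\tau$. The performance-estimation study \cite{wang26} of a gradient tracking method finds no use for more than two local updates.

\textsf{ProxSkip/Scaffnew} \cite{proxskip} showed that a random number of local updates reduces the number of rounds from $L/\mu$ to $\sqrt{L/\mu}$ when every $f_i$ is $\mu$-strongly convex; see also \cite{guo26}. Its nonconvex analysis in \cite{guo23} establishes linear speedup in the stochastic setting. \textsf{SCAFFOLD} has also been studied when only the average cost is strongly convex \cite{dai26}. The closest nonconvex results are \cite{scaffold,luo25,tov26}. They show gains from local updates, in part under weak convexity, but they rely on the local gradients or Hessians being similar. To our knowledge, no acceleration by plain local gradient steps was known for nonconvex costs with arbitrary heterogeneity.

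On a single machine, the complexity $\sqrt{L\ell}/\eps$ is attained, up to logarithms, by running an accelerated solver inside a proximal-point loop \cite{carmon18,catalyst}. It cannot be improved \cite{carmon21,zhougu}. The same two-loop scheme can be built around a decentralized solver. We show that local updates give this order by themselves, with no momentum and no outer loop. For general smooth nonconvex costs, the optimal network dependence is $1/\sqrt\rho$ up to logarithms \cite{lu21,yuan22}.

\subsection{Contribution}
\begin{itemize}
\item We prove that \textsf{LED} tolerates a product $\alpha\tau$ of stepsize and local updates of order $\sqrt{\rho/(L\ell)}$ when $\rho\ge\ell/L$. The previous range was $\rho/L$. With stationarity measured by the Moreau envelope, each term of \eqref{oldrate} improves for large enough $\tau$, and \eqref{oldrate} is recovered at $\ell=L$ (Table \ref{tab}). With exact gradients, a short second run converts this into a bound on $\|\nabla f\|^2$.
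\item We prove a matching lower bound for span methods with unlimited local updates.
\item The upper bounds hold on random time-varying networks. Under the Polyak--{\L}ojasiewicz (PL) condition on $f$ alone, they become accelerated linear rates.
\end{itemize}
The main new tool is a potential function that \emph{maximizes} the Lagrangian over the disagreement between the nodes. The dual update of \textsf{LED} acts on this potential as a translation.

\begin{table}[t]\centering\small
\caption{Rounds needed for accuracy $\eps$ on a static network, divided by $\Delta$ and up to constants. The first row uses the gradient norm. The others use the Moreau envelope, which is equivalent when $\ell$ is of order $L$.}\label{tab}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llll}\toprule
 & Leading noise term & Second noise term & Noiseless term\\\midrule
\textsf{LED} \cite{led} & $\frac{L\sigma^2}{N\tau\eps^2}$ & $\frac{L\sigma}{\sqrt{\rho\tau}\,\eps^{3/2}}$ & $\frac{L}{\rho\eps}$\\
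\textsf{LED} (Corollary \ref{cor1}) & $\frac{\ell\sigma^2}{N\tau\eps^2}$ & $\frac{\sqrt{L\ell}\,\sigma}{\sqrt{\rho\tau}\,\eps^{3/2}}$ & $\big(\frac L\tau+\sqrt{\frac{L\ell}{\rho}}+\frac\ell\rho\big)\frac1\eps$\\
Lower bound & $\frac{\ell\sigma^2}{N\tau\eps^2}$ \cite{arjevani23} & --- & $\sqrt{\frac{L\ell}{\rho}}\,\frac1\eps$ (Theorem \ref{thm3})\\\bottomrule
\end{tabular}
\end{table}

\noindent{\bf Notation.} Stacked vectors $\bx=\mathrm{col}\{x_1,\dots,x_N\}$ carry the \emph{averaged} inner product $\langle\bx,\bx'\rangle=\frac1N\sum_i x_i^{\mathsf T}x_i'$. We identify $z\in\real^m$ with $\one\otimes z$, which preserves norms. We write $\bar x=\frac1N\sum_ix_i$, $\bx_\perp=\bx-\bar x$, and $\cR=\{\bx:\bar x=0\}$. Matrices of size $N\times N$ act blockwise, $B^\dagger$ is the pseudoinverse of $B$, and $\|\bx\|_B^2=\langle\bx,B\bx\rangle$. The function $\bff(\bx)=\frac1N\sum_if_i(x_i)$ has gradient $\mathrm{col}\{\nabla f_i(x_i)\}$ for this inner product. The symbol $\cO$ hides only absolute constants.

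\noindent{\bf Outline.} Section \ref{s2} recalls the method, and Section \ref{s3} lists its special cases. Section \ref{s4} states the results, and Section \ref{s5} concludes. The proofs are in the appendices.

\section{Local Exact-Diffusion}\label{s2}
\subsection{Algorithm description}
We recall the method of \cite{led}, allowing the weight matrix $W_r=[w^r_{ij}]$ to change with the round $r$. Every node starts from $x_i^0=x^0$ and $y_i^0=0$. In round $r$, node $i$ sets $\phi^r_{i,0}=x_i^r$ and computes
\begin{align*}
\phi^r_{i,t+1}&=\phi^r_{i,t}-\alpha\nabla F_i(\phi^r_{i,t};\xi^r_{i,t})-\beta y_i^r,\qquad t=0,\dots,\tau-1,\\
x_i^{r+1}&=\textstyle\sum_jw^r_{ij}\phi^r_{j,\tau},\qquad y_i^{r+1}=y_i^r+\phi^r_{i,\tau}-x_i^{r+1}.
\end{align*}

\subsection{Networked description}
Put $T=\alpha\tau$, $\omega=\beta\tau$, $\bu^r=(\beta/\alpha)\mathrm{col}\{y_i^r\}$, and $B_r=I-W_r$. Let $\bs^r_t$ denote the gradient noise. Starting from $\Phi_0^r=\bx^r$, one round is
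\begin{subequations}\label{led}
\begin{align}
\Phi^r_{t+1}&=\Phi^r_t-\alpha\big(\nabla\bff(\Phi^r_t)+\bu^r+\bs^r_t\big),\\
\bx^{r+1}&=W_r\Phi^r_\tau,\qquad \bu^{r+1}=\bu^r+\tfrac\omega T B_r\Phi^r_\tau.
\end{align}
\end{subequations}
For symmetric $W_r$ with $W_r\one=\one$, we have $\bu^r\in\cR$ and $\bar x^{r+1}=\bar\phi^r_\tau$ for all $r$.

\subsection{Motivation}
The following heuristic is not used in the proofs. A round follows the corrected gradient flow for a time $T$, so a large $T$ means fast progress. When $LT\gg1$, each round removes only a fraction of about $\rho/(LT)$ of the error in the correction $\bu^r$. Meanwhile, negative curvature amplifies errors by a fraction of about $\ell T$. The first effect dominates as long as $T\lesssim\sqrt{\rho/(L\ell)}$.

\section{Connection with existing algorithms}\label{s3}
\subsection{Relation with \textsf{VRL-SGD} and \textsf{SCAFFOLD}}
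With $W_r=\frac1N\one\one^{\mathsf T}$ and $\omega=1$, recursion \eqref{led} is \textsf{VRL-SGD} \cite{led,vrl}. It is also \textsf{SCAFFOLD} \cite{scaffold} with full participation, unit server stepsize, and the control update called Option II there; in that notation, $u_i=c-c_i$. Our results apply to both methods with $\rho=1$.

\subsection{Relation with \textsf{Scaffnew}}
Let $\tau=1$, and let $W_r$ equal a fixed matrix $W$ with probability $p$ and $I$ otherwise. With $\omega=p$, recursion \eqref{led} is decentralized \textsf{Scaffnew} \cite{proxskip}. Our results apply to it with the dual stepsize divided by four; see Remark \ref{rem:random}.

\section{Convergence result}\label{s4}
\subsection{Assumptions}
\begin{assumption}[Weight matrices]\label{a1}
The matrices $W_r$ are i.i.d.\ and independent of the data. They are symmetric, with $W_r\one=\one$ and $0\preceq W_r\preceq I$. The smallest eigenvalue $\rho$ of $B\triangleq\Ex B_r$ on $\one^\perp$ is positive.
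\end{assumption}
Let $\chi\ge1$ satisfy $\Ex[B_rB^\dagger B_r]\preceq\chi B$. One can always take $\chi=1/\rho$, and we take $\chi=1$ on a static network. Quantities of this kind also govern accelerated randomized gossip \cite{even21,dadao}. We set
\begin{equation}\label{omega}
\omega=1\ \text{ (static network)},\qquad \omega=\tfrac1{4\chi}\ \text{ (random network)},\qquad \gamma\triangleq\omega\rho .
\end{equation}
The static choice is $\beta=1/\tau$, as in \cite{led}, and gives $\gamma=\rho$.

\begin{assumption}[Bounded variance]\label{a2}
Conditionally on the past, the stochastic gradients are unbiased, independent across nodes, and have variance at most $\sigma^2$.
\end{assumption}

\begin{assumption}[Objective function]\label{a3}
Each $\nabla f_i$ is $L$-Lipschitz, and each $f_i+\frac\ell2\|\cdot\|^2$ is convex, where $0\le\ell\le L$. Moreover, $f^\star\triangleq\inf f>-\infty$.
\end{assumption}

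Following \cite{davis}, we measure stationarity through the Moreau envelope. For $\lambda>\ell$, let
\[
M_\lambda(x)=\min_z\big\{f(z)+\tfrac\lambda2\|x-z\|^2\big\},
\]
and let $p(x)$ be the minimizer. Then $\nabla M_\lambda(x)=\lambda(x-p(x))=\nabla f(p(x))$. Thus, if $\|\nabla M_\lambda(x)\|^2\le\eps$, then $x$ is within $\sqrt\eps/\lambda$ of a point where $\|\nabla f\|^2\le\eps$. The subproblem is $(\lambda-\ell)$-strongly convex and $(\lambda+L)$-smooth, so
\begin{equation}\label{equiv}
(1-\ell/\lambda)\|\nabla M_\lambda(x)\|\le\|\nabla f(x)\|\le(1+L/\lambda)\|\nabla M_\lambda(x)\|.
\end{equation}
Finally, define
\[
\varsigma_0^2=\frac1N\sum_i\|\nabla f_i(x^0)-\nabla f(x^0)\|^2,\qquad \Delta=f(x^0)-f^\star+\varsigma_0^2/L .
\]
Heterogeneity enters our bounds only through $\varsigma_0$, its value at the starting point.

\subsection{Main results}
\begin{theorem}[Nonconvex convergence]\label{thm1}
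Let Assumptions \ref{a1}--\ref{a3} hold. Fix $\lambda>0$ with $\lambda\ge18\ell$. Let $\beta=\omega/\tau$ with $\omega$ as in \eqref{omega}, and suppose that
\begin{equation}\label{step}
\alpha\le\frac1{2L},\qquad \alpha\tau\le\min\Big\{\sqrt{\frac{\gamma}{300L\lambda}},\ \frac{\gamma}{300\lambda}\Big\}.
\end{equation}
Then, for every $R\ge1$,
\begin{equation}\label{main}
\frac1R\sum_{r=0}^{R-1}\Ex\|\nabla M_\lambda(\bar x^r)\|^2\le\frac{80\Delta}{\alpha\tau R}+\frac{2\lambda\alpha\sigma^2}{N}+\frac{5000\,\lambda L\alpha^2\tau\sigma^2}{\rho}.
\end{equation}
\end{theorem}

\begin{theorem}[PL convergence]\label{thm2}
In the setting of Theorem \ref{thm1}, let $\sigma=0$. Suppose that $\|\nabla f(x)\|^2\ge2\mu(f(x)-f^\star)$ for all $x$, where $0<\mu\le\lambda$. Then
\[
\Ex f(\bar x^R)-f^\star\le\Big(2+\frac L\lambda\Big)\Big(1-\frac{\mu\alpha\tau}{9}\Big)^R\Delta .
\]
\end{theorem}

For the lower bound, a \emph{span method} \cite{arjevani15,scaman} keeps a set of vectors at each node, initially $\{x^0\}$. Between rounds, node $i$ may form linear combinations of its vectors and apply $\nabla f_i$ to them, any number of times. In a round, it may send all its vectors to its neighbors. The output is a linear combination of vectors held anywhere in the network. \textsf{LED} is a span method.

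\begin{theorem}[Lower bound]\label{thm3}
There are absolute constants $c,C>0$ with the following property. Let $0<\ell\le L$ and $0<\eps\le\ell\Delta_0/C$. Consider the ring on $N$ nodes, $N$ a multiple of four, with weights $\frac14,\frac12,\frac14$, so that $\rho=\sin^2(\pi/N)$. There are a dimension $m$, costs satisfying Assumption \ref{a3}, and a point $x^0$ with $\Delta\le\Delta_0$, such that every span method using at most
\[
c\sqrt{\frac{L\ell}{\rho}}\;\frac{\Delta_0}{\eps}
\]
rounds outputs a point $x$ with $\|\nabla f(x)\|^2>\eps$ and $\|\nabla M_\lambda(x)\|^2>\eps$ for all $\lambda\ge18\ell$.
\end{theorem}

\begin{corollary}[Convergence rates]\label{cor1}
Under the assumptions of Theorem \ref{thm1}, for every $\tau$ there is a stepsize $\alpha$ for which the left side of \eqref{main} is at most $\eps$ after
\begin{equation}\label{rate}
\cO\Big(1+\frac{\lambda\Delta\sigma^2}{N\tau\eps^2}+\frac{\sqrt{L\lambda}\,\Delta\sigma}{\sqrt{\rho\tau}\,\eps^{3/2}}+\Big(\frac L\tau+\sqrt{\frac{L\lambda}{\gamma}}+\frac\lambda\gamma\Big)\frac\Delta\eps\Big)
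\end{equation}
rounds. In the setting of Theorem \ref{thm2}, with $\lambda=\max\{18\ell,\mu\}$ and $\tau=\lceil\sqrt{\gamma L/\lambda}\rceil$, the error bound shrinks by a constant factor every $\cO((\sqrt{L\lambda/\gamma}+\lambda/\gamma)/\mu)$ rounds.
\end{corollary}

\begin{corollary}[Gradient norm]\label{cor2}
Let Assumptions \ref{a1}--\ref{a3} hold with $\sigma=0$, and let $0<\eps\le L\Delta$. A run of \textsf{LED}, followed by one run on regularized costs, yields a point $\hat x$ with $\Ex\|\nabla f(\hat x)\|^2\le\eps$. The total number of rounds is
\[
\cO\Big(\Big(\sqrt{\frac{L\ell}{\gamma}}+\frac\ell\gamma\Big)\frac\Delta\eps+\Big(\sqrt{\frac{L\Delta}{\gamma\eps}}+\frac1\gamma\Big)\log\frac{2L\Delta}{\gamma\eps}\Big).
\]
\end{corollary}

\begin{remark}[Sparse networks]
On a static network with $\rho<\ell/L$, the term $\ell/\rho$ dominates. It can be removed by Chebyshev gossip \cite{scaman}. Let $P_k$ be the Chebyshev polynomial of degree $k=\lceil\rho^{-1/2}\rceil$, and replace $W$ by
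\[
\tfrac12\Big(I+P_k\big(\tfrac{W}{1-\rho}\big)\big/P_k\big(\tfrac1{1-\rho}\big)\Big).
\]
Since $P_k(1/(1-\rho))\ge1+k^2\rho\ge2$, this matrix satisfies Assumption \ref{a1} with gap at least $1/4$. It costs $k$ exchanges. The noiseless count then matches Theorem \ref{thm3} for every $\rho$.
\end{remark}

\begin{remark}[Random networks]\label{rem:random}
Let $W$ be a fixed nonnegative weight matrix with gap $\rho_W$. Suppose that the whole network is active in a round with probability $p$, or that each link is active independently with probability $p$. In both cases $\rho=p\rho_W$, and $\chi=1/p$ is admissible. For independent links, this holds because each link's weight times its effective resistance is at most one. Hence $\gamma=p^2\rho_W/4$. In the first case, take $\tau=1$ and $p=\sqrt{\lambda/(L\rho_W)}$, assuming this is at most one. Then \textsf{Scaffnew}, modified as in Section \ref{s3}, needs $\cO(\sqrt{L\lambda/\rho_W}\,\Delta/\eps)$ exchanges in expectation when $\sigma=0$.
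\end{remark}

\noindent\textbf{Discussion of the results.} Consider a static network with $\sigma=0$, $\lambda=18\ell$, and $\rho\ge\ell/L$. The bound \eqref{rate} decreases like $1/\tau$ until $\tau$ is about $\sqrt{\rho L/\ell}$. At that point it meets Theorem \ref{thm3}, and each node has computed $\cO(L\Delta/\eps)$ gradients, the same order as gradient descent.

The saving is due to the local updates. With $\tau=1$ and identical costs, \textsf{LED} is gradient descent. It diverges on $\frac L2x^2$ if $\alpha>2/L$. If $\alpha\le2/L$, it lowers a Huber function of slope $\sqrt{2\eps}$ by at most $4\eps/L$ per round, so it needs order $L\Delta/\eps$ rounds for small $\eps$. Local updates therefore save a factor of order $\sqrt{\rho L/\ell}$. This factor grows with connectivity, in qualitative agreement with the experiments in \cite{led}.

The first noise term in \eqref{rate} is also of optimal order when $\lambda=18\ell$. Indeed, $\ell$-smooth costs satisfy Assumption \ref{a3}, the two stationarity measures are equivalent for them by \eqref{equiv}, and they require $\Omega(\ell\Delta\sigma^2/\eps^2)$ stochastic gradients for small $\eps$ \cite{arjevani23}.

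Finally, Theorem \ref{thm2} needs no strong convexity at any node. For convex local costs whose average is PL, such as least squares with few samples per node, the error bound shrinks by a constant factor every $\cO(\sqrt{L/(\mu\gamma)}+1/\gamma)$ rounds.

\section{Concluding remarks}\label{s5}
Plain local gradient steps with a drift correction attain the optimal round complexity for smooth weakly convex costs on well-connected networks. The gain over no local updates grows with $\rho L/\ell$ and vanishes when $\ell$ is of order $L$.

Some limitations remain. Theorem \ref{thm1} controls the envelope gradient, which is weaker than $\|\nabla f\|$ when $\lambda\ll L$, and we convert one into the other only for exact gradients. We do not know whether the second noise term in \eqref{rate} is necessary. The lower bound is for span methods on static rings. The constants are not optimized, and we report no simulations.

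\appendix
\section{Preliminary transformation}
\subsection{Notation}
The assumptions of Theorem \ref{thm1} are in force in this appendix and the next. Define
\[
T_0=\min\{T,1/L\},\qquad \theta=\frac{\lambda T}{1+\lambda T},\qquad \lambda_0=\frac\theta T=(1-\theta)\lambda,\qquad \eta=\frac{\theta T}{\omega}.
\]
The second condition in \eqref{step} says that $300\lambda T^2\le\gamma T_0$. Therefore
\begin{equation}\label{small}
\frac\eta\rho\le\frac{\lambda T^2}{\gamma}\le\frac{T_0}{300}\le\frac1{300L},\qquad \frac{\lambda T}{1.01}\le\theta\le\lambda T\le\frac\rho{300}.
\end{equation}

\subsection{The potential function}
For $\bu\in\cR$, let $h_\bu(\bq)=\bff(\bq)+\langle\bu,\bq\rangle$. This is the function on which the local updates descend. It is $L$-smooth and $\ell$-weakly convex, and $h_\bu(z)=f(z)$ for $z\in\real^m$. Define
\begin{equation}\label{hhat}
\hh_\bu(\bq)=\max_{\by\in\cR}\Big\{h_\bu(\bq+\by)-\frac1{2\eta}\|\by\|_B^2\Big\}.
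\end{equation}
This is a sup-convolution in the sense of \cite{lasry}, taken only along the disagreement directions. Our potential is
\begin{equation}\label{psi}
\Psi_r=\min_{z\in\real^m}\Big\{\hh_{\bu^r}(z)+\frac\lambda2\|\bx^r-z\|^2\Big\}.
\end{equation}
It combines \eqref{hhat} with the Moreau envelope potential of \cite{davis}.

\begin{lemma}[Properties of $\hh$]\label{lem1}
Write $h=h_\bu$ and $\hh=\hh_\bu$.
\begin{enumerate}
\item[(a)] The maximizer $\by$ in \eqref{hhat} is unique. It satisfies $\nabla\hh(\bq)=\nabla h(\bq+\by)$ and $(\nabla\hh(\bq))_\perp=B\by/\eta$.
\item[(b)] $h\le\hh\le h+\frac\eta\rho\|(\nabla h)_\perp\|^2$.
\item[(c)] $\hh$ is $\ell$-weakly convex and $1.01L$-smooth, and $\|\nabla\hh-\nabla h\|\le0.01\|\nabla h\|$.
\item[(d)] For $z\in\real^m$ and $\bv\in\cR$,
\[
\hh_{\bu+\bv}(z)=\hh_\bu(z+\eta B^\dagger\bv)+\frac\eta2\|\bv\|^2_{B^\dagger}.
\]
\end{enumerate}
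\end{lemma}
\begin{proof}
On $\cR$ we have $\|\by\|_B^2/\eta\ge(\rho/\eta)\|\by\|^2\ge300L\|\by\|^2$. The objective in \eqref{hhat} is therefore strongly concave. Danskin's theorem and the optimality condition give (a).

For (b), the choice $\by=0$ gives the lower bound. By smoothness, the objective is at most $h(\bq)+\langle(\nabla h(\bq))_\perp,\by\rangle-\frac\rho{4\eta}\|\by\|^2$. Maximizing this gives the upper bound.

For (c), a maximum of $\ell$-weakly convex functions is $\ell$-weakly convex. By (a), $\by=\eta B^\dagger\nabla\hh(\bq)$, and $L\|\eta B^\dagger\|\le1/300$. Hence
\begin{align*}
\|\nabla\hh(\bq)-\nabla h(\bq)\|&\le\tfrac1{300}\|\nabla\hh(\bq)\|,\\
\|\nabla\hh(\bq)-\nabla\hh(\bq')\|&\le L\|\bq-\bq'\|+\tfrac1{300}\|\nabla\hh(\bq)-\nabla\hh(\bq')\|.
\end{align*}
Rearranging gives the two remaining claims.

For (d), use $\langle\bv,z\rangle=0$ and the identity
\[
\langle\bv,\by\rangle-\frac1{2\eta}\|\by\|_B^2=-\frac1{2\eta}\|\by-\eta B^\dagger\bv\|_B^2+\frac\eta2\|\bv\|_{B^\dagger}^2,
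\]
and then shift $\by$ by $\eta B^\dagger\bv$.
\end{proof}

By (c), the minimizer in \eqref{psi} exists and is unique. By (b) and \eqref{small},
\begin{equation}\label{psibounds}
\Psi_r\ge M_\lambda(\bar x^r)+\frac\lambda2\|\bx^r_\perp\|^2\ge f^\star,\qquad \Psi_0\le f^\star+\Delta .
\end{equation}

\section{Convergence analysis}
\subsection{Key bounds}
In this subsection we fix a round $r$, condition on everything before it, and drop the index $r$. Write $h=h_{\bu}$ and $\hh=\hh_\bu$, and let
\[
\bg_t=\nabla h(\Phi_t),\qquad A=\frac1\tau\sum_{t=0}^{\tau-1}\Ex\|\bg_t\|^2 .
\]
A superscript $+$ refers to round $r+1$.

\begin{lemma}[Local steps bound]\label{lem2}
Let $z\in\real^m$ be determined by the past, and let $d_t=\Ex\|\Phi_t-z\|^2$. Then
\begin{equation}\label{drift}
d_t\le3d_0+3T^2A+3\alpha T\sigma^2\qquad(0\le t\le\tau),
\end{equation}
and
\begin{equation}\label{local}
\Ex\,\hh(\Phi_\tau)+\frac\ell2d_\tau\le f(z)+\frac{d_0-d_\tau}{2T}+\frac\lambda4d_0-\frac{T_0}{200}A+\alpha\sigma^2(1+LT).
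\end{equation}
\end{lemma}
\begin{proof}
We have $\Phi_t-z=(\bx-z)-\alpha\sum_{k<t}\bg_k-\alpha\sum_{k<t}\bs_k$. The Cauchy--Schwarz inequality and the orthogonality of the noise terms give \eqref{drift}.

Let $\bg=\nabla h(z)$. The function $h+\frac\ell2\|\cdot\|^2$ is convex and $2L$-smooth. The standard lower bound for such functions \cite[Thm.~2.1.5]{nesterov} gives
\begin{align*}
f(z)&\ge h(\Phi_t)+\langle\bg_t,z-\Phi_t\rangle-\frac\ell2\|\Phi_t-z\|^2+\frac1{4L}\|\bg_t-\bg+\ell(\Phi_t-z)\|^2\\
&\ge h(\Phi_t)+\langle\bg_t,z-\Phi_t\rangle-\ell\|\Phi_t-z\|^2+\frac1{8L}\|\bg_t-\bg\|^2 .
\end{align*}
The second line uses $\|a+b\|^2\ge\frac12\|a\|^2-\|b\|^2$ and $\ell\le L$. Expanding $d_{t+1}$ gives
\[
2\alpha\Ex\langle\bg_t,\Phi_t-z\rangle\le d_t-d_{t+1}+\alpha^2\Ex\|\bg_t\|^2+\alpha^2\sigma^2 .
\]
Combining the two displays,
\begin{equation}\label{e1}
\Ex h(\Phi_t)\le f(z)+\frac{d_t-d_{t+1}}{2\alpha}+\ell d_t-\frac1{8L}\Ex\|\bg_t-\bg\|^2+\frac\alpha2\Ex\|\bg_t\|^2+\frac{\alpha\sigma^2}2 .
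\end{equation}

The local updates also descend on $\hh$. By Lemma \ref{lem1}(c) and $\alpha L\le\frac12$,
\[
\Ex\,\hh(\Phi_{k+1})\le\Ex\,\hh(\Phi_k)-0.7\alpha\,\Ex\|\bg_k\|^2+\alpha^2L\sigma^2 .
\]
Sum this over $k=t,\dots,\tau-1$ and apply Lemma \ref{lem1}(b):
\begin{equation}\label{e2}
\Ex\,\hh(\Phi_\tau)\le\Ex h(\Phi_t)+\frac\eta\rho\Ex\|\bg_t\|^2-0.7\alpha\sum_{k=t}^{\tau-1}\Ex\|\bg_k\|^2+\alpha LT\sigma^2 .
\end{equation}
Define
\[
A'=\frac1\tau\sum_{k=0}^{\tau-1}\Ex\|\bg_k-\bg\|^2,\qquad A''=\sum_{k=0}^{\tau-1}\frac{2(k+1)}{\tau(\tau+1)}\Ex\|\bg_k\|^2 .
\]
Insert \eqref{e1} into \eqref{e2} and average over $t=0,\dots,\tau-1$. Since $0.7(k+1)-0.5\ge0.2(k+1)$, we obtain
\begin{equation}\label{e3}
\Ex\,\hh(\Phi_\tau)\le f(z)+\frac{d_0-d_\tau}{2T}+\ell\max_td_t+\frac\eta\rho A-\frac{A'}{8L}-\frac{TA''}{10}+\alpha\sigma^2\Big(\frac12+LT\Big).
\end{equation}
The weights in $A''$ sum to one and are at most $2/\tau$. Hence $\|\bg\|^2\le2A''+4A'$, and so $A\le2\|\bg\|^2+2A'\le10(A'+A'')$. It follows that
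\[
\frac{A'}{8L}+\frac{TA''}{10}\ge\frac{T_0A}{100}.
\]
Now add $\frac\ell2d_\tau$ to both sides of \eqref{e3}. By \eqref{drift} and $\ell\le\lambda/18$,
\[
\tfrac32\ell\max_td_t\le\tfrac\lambda4(d_0+T^2A+\alpha T\sigma^2).
\]
By \eqref{small}, $\frac\eta\rho+\frac{\lambda T^2}4\le\frac{T_0}{240}$ and $\frac{\lambda T}{4}\le\frac12$. This proves \eqref{local}.
\end{proof}

For the next two lemmas, let $z$ be the minimizer in \eqref{psi}, and put
\[
S=\hh(z)-f(z)\ge0,\qquad \Gamma=\Psi-f(z)=S+\frac\lambda2\|\bx-z\|^2 .
\]

\begin{lemma}[One round]\label{lem3}
It holds that
\[
\Ex\Big[\Psi^++\frac{\lambda\rho}8\|\bx^+_\perp\|^2\Big]+\frac{\theta T_0}{200}A\le\Psi-\frac\theta2\Gamma+\theta\alpha\sigma^2(1+LT).
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_\tau$, and let $\Ex_W$ denote expectation over $W_r$ only. We bound $\Psi^+$ by using the point $z^+=(1-\theta)z+\theta\bar\phi$ in \eqref{psi}, where $\bar\phi$ is the average of $\Phi$. Such a convex combination is familiar from the analysis of accelerated methods \cite{nesterov}; here it appears only in the proof.

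\emph{The dual update.} Lemma \ref{lem1}(d) with $\bv=\frac\omega TB_r\Phi$ gives
\[
\hh_{\bu^+}(z^+)=\hh\big(z^++\theta B^\dagger B_r\Phi\big)+\frac{\lambda_0\omega}2\|B_r\Phi\|^2_{B^\dagger}.
\]
The argument of $\hh$ has mean $z^++\theta\Phi_\perp=(1-\theta)z+\theta\Phi$. Its variance is
\[
\theta^2\,\Ex_W\|B^\dagger(B_r-B)\Phi\|^2\le\frac{\theta^2}\rho\Ex_W\|(B_r-B)\Phi\|^2_{B^\dagger}\le\frac{\theta^2}\rho(\chi-1)\|\Phi\|_B^2 .
\]
Since $\theta^2=\lambda_0\omega\eta$, we have $1.01L\theta^2/\rho\le\lambda_0\omega$. We now use the smoothness of $\hh$ around the mean, and then its weak convexity:
\begin{align}
\Ex_W\hh_{\bu^+}(z^+)&\le\hh\big((1-\theta)z+\theta\Phi\big)+\frac{\lambda_0}2\omega(2\chi-1)\|\Phi\|_B^2\nonumber\\
&\le(1-\theta)\hh(z)+\theta\Big(\hh(\Phi)+\frac\ell2\|\Phi-z\|^2\Big)+\frac{\lambda_0}2\omega(2\chi-1)\|\Phi\|_B^2 .\label{e4}
\end{align}

\emph{The diffusion step.} We claim that
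\begin{equation}\label{e5}
\|\Phi_\perp\|^2-\omega(2\chi-1)\|\Phi\|_B^2\ge\Big(1+\frac\rho2\Big)\Ex_W\|\bx^+_\perp\|^2 .
\end{equation}
On a static network, the left side equals $\|\Phi_\perp\|_W^2$. The eigenvalues of $W$ on $\one^\perp$ lie in $[0,1-\rho]$, so $\|W\Phi_\perp\|^2\le(1-\rho)\|\Phi_\perp\|^2_W$, and \eqref{e5} follows.

On a random network, $\omega(2\chi-1)\le\frac12$. Since $W_r^2\preceq W_r$, we have $\Ex_W\|\bx^+_\perp\|^2\le\|\Phi_\perp\|^2-\|\Phi\|_B^2$. Also $\frac12\|\Phi\|_B^2\ge\frac\rho2\|\Phi_\perp\|^2\ge\frac\rho2\Ex_W\|\bx^+_\perp\|^2$. Together these give \eqref{e5}.

Next, $\bar x^+-z^+=(1-\theta)(\bar\phi-z)$, so $\lambda_0\|\bar\phi-z\|^2\ge\lambda\|\bar x^+-z^+\|^2$. By \eqref{small}, $(1-\theta)(1+\rho/2)\ge1+\rho/4$. Thus \eqref{e5} implies
\begin{equation}\label{e6}
\Ex_W\Big[\frac\lambda2\|\bx^+-z^+\|^2+\frac{\lambda\rho}8\|\bx^+_\perp\|^2\Big]\le\frac{\lambda_0}2\Big(\|\Phi-z\|^2-\omega(2\chi-1)\|\Phi\|_B^2\Big).
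\end{equation}

\emph{Combining the bounds.} Add \eqref{e4} and \eqref{e6}; the terms in $\|\Phi\|_B^2$ cancel. Take expectations and apply \eqref{local}. Since $\theta/T=\lambda_0=(1-\theta)\lambda$, the terms $\pm\frac{\lambda_0}2d_\tau$ cancel as well. We obtain
\[
\Ex\Big[\Psi^++\frac{\lambda\rho}8\|\bx^+_\perp\|^2\Big]+\frac{\theta T_0}{200}A\le(1-\theta)\Psi+\theta f(z)+\frac{\theta\lambda}4d_0+\theta\alpha\sigma^2(1+LT).
\]
Finally, $(1-\theta)\Psi+\theta f(z)=\Psi-\theta\Gamma$ and $\frac\lambda4d_0\le\frac12\Gamma$.
\end{proof}

\begin{lemma}[Comparison with the Moreau envelope]\label{lem4}
With $p=p(\bar x)$, it holds that
\[
\frac1{2\lambda}\|\nabla M_\lambda(\bar x)\|^2\le\Psi-f(p)\le2\Gamma .
\]
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{psibounds}, because $M_\lambda(\bar x)-f(p)=\frac1{2\lambda}\|\nabla M_\lambda(\bar x)\|^2$.

For the second, let $\by$ be the maximizer in \eqref{hhat} at $\b q=z$. Put
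\[
e=\bar x-z,\qquad w=p-z,\qquad Y=\frac1{2\eta}\|\by\|_B^2 .
\]
By \eqref{small}, $\frac L2\|\by\|^2\le Y/300$. The optimality of $z$ and Lemma \ref{lem1}(a) give
\[
\nabla h(z+\by)=\lambda e+B\by/\eta,\qquad h(z+\by)=\hh(z)+Y .
\]
Smoothness at $z+\by$ gives $f(z)\le\hh(z)+Y-2Y+Y/300$. Hence $(1+\frac1{300})Y\le1.01S$. Weak convexity at the same point, together with $w\perp\by$, gives
\begin{align}
f(p)&\ge\hh(z)+Y+\lambda\langle e,w\rangle-2Y-\frac\ell2\big(\|w\|^2+\|\by\|^2\big)\nonumber\\
&\ge f(z)-0.01S+\lambda\langle e,w\rangle-\frac\ell2\|w\|^2 .\label{e7}
\end{align}
The optimality of $p$ gives $f(p)\le f(z)+\lambda\langle e,w\rangle-\frac\lambda2\|w\|^2$. Comparing this with \eqref{e7} shows that $(\lambda-\ell)\|w\|^2\le0.02S$. Using \eqref{e7} once more,
\[
f(z)-f(p)\le0.01S+\frac\lambda2\|e\|^2+\frac{\lambda+\ell}2\|w\|^2\le S+\frac\lambda2\|e\|^2\le\Gamma .
\]
Therefore $\Psi-f(p)=\Gamma+f(z)-f(p)\le2\Gamma$.
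\end{proof}

We now restore the index $r$ and write $p^r=p(\bar x^r)$ and $G_r=\nabla M_\lambda(\bar x^r)$. Lemmas \ref{lem3} and \ref{lem4} give
\begin{equation}\label{master}
\Ex\Big[\Psi_{r+1}+\frac{\lambda\rho}8\|\bx_\perp^{r+1}\|^2+\frac{\theta T_0}{200}A_r\Big]\le\Ex\Big[\Psi_r-\frac\theta4\big(\Psi_r-f(p^r)\big)\Big]+\theta\alpha\sigma^2(1+LT).
\end{equation}
Sum over $r$, and use \eqref{small}, \eqref{psibounds}, Lemma \ref{lem4}, and $\bx_\perp^0=0$:
\begin{equation}\label{summed}
\sum_{r=0}^{R-1}\Ex\Big[\frac T9\|G_r\|^2+\frac{\lambda\rho}8\|\bx_\perp^r\|^2+\frac{\lambda TT_0}{202}A_r\Big]\le\Delta+R\lambda T\alpha\sigma^2(1+LT).
\end{equation}

\subsection{Nonconvex case (Theorem \ref{thm1})}
\paragraph{Case $LT>\rho/32$.} Here $1+LT\le33LT/\rho$, so \eqref{summed} implies \eqref{main}.

\paragraph{Case $LT\le\rho/32$.} Here $T_0=T$ and $(L+\lambda)T\le1/16$. To obtain the factor $1/N$, we follow the network average separately and use \eqref{summed} only to control the disagreement. Let
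\[
C_r=3\|\bx^r_\perp\|^2+3T^2A_r+3\alpha T\sigma^2 .
\]
By \eqref{summed},
\begin{equation}\label{csum}
\lambda\sum_{r=0}^{R-1}\Ex C_r\le\frac{606\Delta+1215R\lambda T\alpha\sigma^2}{\rho}.
\end{equation}

Fix a round, condition on the past, and drop the index $r$. By \eqref{drift} with $z=\bar x$, we have $\Ex\|\Phi_t-\bar x\|^2\le C$. Put $e=\bar x-p=G/\lambda$ and $D=f(\bar x)-f(p)$. Weak convexity gives $D\ge(\lambda-\ell/2)\|e\|^2$. The function $f+\frac\lambda2\|\cdot-\bar x\|^2$ is $(L+\lambda)$-smooth with minimum $M_\lambda(\bar x)\ge f(p)$, so $\|\nabla f(\bar x)\|^2\le2(L+\lambda)D$.

Since $\bar u=0$, we have $\bar x^+=\bar x-\alpha\sum_t(\bar g_t+\bar s_t)$, where $\bar g_t$ is the average of $\nabla\bff(\Phi_t)$ and $\Ex\|\bar s_t\|^2\le\sigma^2/N$. Smoothness and weak convexity at $\Phi_t$ give
\begin{align*}
\langle\bar g_t,e\rangle&=\langle\nabla\bff(\Phi_t),\bar x-\Phi_t\rangle+\langle\nabla\bff(\Phi_t),\Phi_t-p\rangle\\
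&\ge D-\frac L2\|\Phi_t-\bar x\|^2-\frac\ell2\|\Phi_t-p\|^2\\
&\ge D-\ell\|e\|^2-\frac{3L}2\|\Phi_t-\bar x\|^2 .
\end{align*}
Moreover,
\[
\Ex\|\bar x^+-\bar x\|^2\le4T^2\|\nabla f(\bar x)\|^2+4L^2T^2C+\frac{2\alpha T\sigma^2}N\le\frac{TD}2+LTC+\frac{2\alpha T\sigma^2}N .
\]
Expanding the square and using $\frac32D-2\ell\|e\|^2\ge\lambda\|e\|^2$, we get
\[
\Ex\|\bar x^+-p\|^2\le(1-\lambda T)\|e\|^2+4LTC+\frac{2\alpha T\sigma^2}{N} .
\]
Since $M_\lambda(\bar x^+)\le f(p)+\frac\lambda2\|\bar x^+-p\|^2$, it follows that
\[
\Ex M_\lambda(\bar x^+)\le M_\lambda(\bar x)-\frac T2\|G\|^2+2\lambda LTC+\frac{\lambda\alpha T\sigma^2}{N} .
\]
Sum over the rounds and apply \eqref{csum}:
\[
\frac1R\sum_{r=0}^{R-1}\Ex\|G_r\|^2\le\frac{2\Delta}{TR}+\frac{2424L\Delta}{\rho R}+\frac{2\lambda\alpha\sigma^2}N+\frac{4860\lambda L\alpha T\sigma^2}\rho .
\]
As $L/\rho\le1/(32T)$, this proves \eqref{main}.\qed

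\subsection{PL case (Theorem \ref{thm2})}
Since $\nabla f(p^r)=G_r$, the PL condition and Lemma \ref{lem4} give
\[
f(p^r)-f^\star\le\frac{\|G_r\|^2}{2\mu}\le\frac\lambda\mu\big(\Psi_r-f(p^r)\big).
\]
Hence $\Psi_r-f(p^r)\ge\frac\mu{2\lambda}(\Psi_r-f^\star)$. With $\sigma=0$, inequalities \eqref{master} and \eqref{small} yield
\[
\Ex\Psi_{r+1}-f^\star\le(1-\mu T/9)(\Ex\Psi_r-f^\star).
\]
Smoothness at $p^R$ gives $f(\bar x^R)\le f(p^R)+(\lambda+\frac L2)\|\bar x^R-p^R\|^2$. Therefore
\[
f(\bar x^R)-f^\star\le(2+L/\lambda)\big(M_\lambda(\bar x^R)-f^\star\big).
\]
The claim follows from \eqref{psibounds}.\qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}
\paragraph{Corollary \ref{cor1}.} Take $\alpha=T/\tau$ with
\[
T=\min\Big\{\frac\tau{2L},\ \sqrt{\frac\gamma{300L\lambda}},\ \frac\gamma{300\lambda},\ \frac{N\tau\eps}{6\lambda\sigma^2},\ \sqrt{\frac{\rho\tau\eps}{15000\lambda L\sigma^2}}\Big\},
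\]
omitting the last two entries if $\sigma=0$. Then \eqref{step} holds, and each noise term in \eqref{main} is at most $\eps/3$. The first term is at most $\eps/3$ once $R\ge240\Delta/(T\eps)$, which gives \eqref{rate}. For $\sigma=0$ and $\tau=\lceil\sqrt{\gamma L/\lambda}\rceil$, the same choice has $1/T=\cO(\sqrt{L\lambda/\gamma}+\lambda/\gamma)$. This gives the PL statement.\qed

\paragraph{Corollary \ref{cor2}.} Take $\lambda=\max\{18\ell,\eps/\Delta\}$, so that $\lambda\le18L$, and choose $\tau$ and $T$ as just above. Let
\[
R_1=\lceil320\Delta/(T\eps)\rceil,
\]
and draw $r$ uniformly from $\{0,\dots,R_1-1\}$ using a shared seed. By Theorem \ref{thm1}, $\Ex\|\nabla f(p^r)\|^2\le\eps/4$.

The nodes now restart \textsf{LED} from $x^0$ on the costs
\[
\tilde f_i(x)=f_i(x)+\tfrac\lambda2\|x-x_i^r\|^2 .
\]
These costs are convex and $(L+\lambda)$-smooth. Their average $\tilde f$ equals $f+\frac\lambda2\|\cdot-\bar x^r\|^2$ up to a constant. It is therefore $\frac\lambda2$-strongly convex, with minimizer $p^r$. The initial error of this run satisfies
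\[
\tilde\Delta\le2\Delta+\tfrac\lambda2\|\bar x^r-x^0\|^2+2\lambda\|\bx_\perp^r\|^2 .
\]
By \eqref{psibounds} and \eqref{master}, $\lambda\Ex\|\bx^r_\perp\|^2\le2\Delta$. Since $\|\bar x^{k+1}-\bar x^k\|^2\le T^2A_k$, the Cauchy--Schwarz inequality and \eqref{summed} give
\[
\lambda\Ex\|\bar x^r-x^0\|^2\le202R_1(1+LT)\Delta .
\]
So $\Ex\tilde\Delta/\Delta$ is bounded by a polynomial in $L\Delta/\eps$ and $1/\gamma$.

Apply the PL part of Corollary \ref{cor1} to the second run, with $(L,\ell,\mu)$ replaced by $(L+\lambda,0,\lambda/2)$. After
\[
\cO\Big(\Big(\sqrt{\frac L{\lambda\gamma}}+\frac1\gamma\Big)\log\frac{2L\Delta}{\gamma\eps}\Big)
\]
rounds, its network average $\hat x$ satisfies
\[
\Ex\|\hat x-p^r\|^2\le\frac4\lambda\Ex\big[\tilde f(\hat x)-\tilde f(p^r)\big]\le\frac{\eps}{4L^2}.
\]
Then $\Ex\|\nabla f(\hat x)\|^2\le2\Ex\|\nabla f(p^r)\|^2+2L^2\Ex\|\hat x-p^r\|^2\le\eps$. The round count follows from $\eps/\Delta\le\lambda\le18\ell+\eps/\Delta$.\qed

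\section{Proof of Theorem \ref{thm3}}
We use a variant of the chain function of \cite{carmon21} and split its links across the ring as in \cite{arjevani15,scaman}. We give a direct proof, because the bound must hold for the Moreau envelope.

Put $\delta=8\ell/L\le8$ and $K=\lceil6/\sqrt\delta\rceil$, so that $3\le K\le9/\sqrt\delta$. Define $\Upsilon$ by $\Upsilon(1)=0$ and
\[
\Upsilon'(t)=\begin{cases}-|t|,&t\le\frac12,\\ t-1,&t\ge\frac12.\end{cases}
\]
Then $\Upsilon\ge0$, $\Upsilon\le\frac14$ on $[0,1]$, $\Upsilon'$ is $1$-Lipschitz, and $|\Upsilon'(t)|\le|t|$. Moreover, $\Upsilon'(t)\le-|t|/3$ for $t\le\frac34$. For $x\in\real^m$, with the convention $x_0=1$, let
\[
H(x)=\frac12\sum_{j=1}^m(x_j-x_{j-1})^2+\delta\sum_{j=1}^m\Upsilon(x_j).
\]
Let $E_k$ be the span of the first $k$ coordinate vectors.

\begin{lemma}[Large envelope gradient]\label{lem5}
Let $x\in E_k$ with $k+2K\le m$, and let $\lambda'\ge36\delta$. Let $z$ minimize $H+\frac{\lambda'}2\|\cdot-x\|^2$, and put $g=\nabla H(z)=\lambda'(x-z)$. Then $\|g\|^2\ge\delta^{3/2}/400$.
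\end{lemma}
\begin{proof}
Suppose not. With $z_0=1$ and $z_{m+1}=z_m$, we have
\[
g_j=2z_j-z_{j-1}-z_{j+1}+\delta\Upsilon'(z_j),\qquad 1\le j\le m.
\]

\emph{Step 1: $z_j\ge-\frac14$ for all $j$.} Let $v_j=\min\{z_j,0\}$, so that $v_0=0$, and let $v'_j=v_j-v_{j-1}$. Summation by parts gives $\|v'\|^2+\delta\|v\|^2\le\langle g,v\rangle$. Hence $\|v\|\le\|g\|/\delta$ and $\|v'\|\le\|g\|/\sqrt\delta$. Therefore
\[
v_j^2\le2\|v\|\,\|v'\|\le2\|g\|^2/\delta^{3/2}<1/200 .
\]

\emph{Step 2: $z_j<\frac34$ for $j\ge k+K$.} For $j>k$ we have $g_j=-\lambda'z_j$. Thus
\[
z_{j-1}-z_j=z_j-z_{j+1}+c_jz_j\qquad\text{for some }c_j\ge\lambda'-\delta>0 .
\]
Backward induction from $j=m$ shows that $|z_k|\ge|z_{k+1}|\ge\dots\ge|z_m|$. For $j\ge k+K$, it follows that
\[
Kz_j^2\le\sum_{i>k}z_i^2\le\|g\|^2/\delta^2 ,
\]
and so $z_j^2\le1/2400$.

\emph{Step 3: a test vector.} Let $a\ge0$ be the largest index with $z_a\ge\frac34$. By Step 2, $a+K\le m$. Let $\psi_i=\sin(\pi i/K)$. Summation by parts gives
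\[
\sum_{i=1}^{K-1}\psi_ig_{a+i}=-\psi_1(z_a+z_{a+K})+\sum_{i=1}^{K-1}\psi_i\Big(4\sin^2\Big(\frac\pi{2K}\Big)z_{a+i}+\delta\Upsilon'(z_{a+i})\Big).
\]
Every term of the last sum is nonpositive, because $4\sin^2(\pi/2K)\le\pi^2/K^2\le\delta/3$ and $z_{a+i}<\frac34$. By Step 1, the left side is then at most $-\psi_1/2\le-1/K$. Since $\sum_i\psi_i^2=K/2$, we get
\[
\|g\|^2\ge2/K^3\ge2\delta^{3/2}/729>\delta^{3/2}/400 ,
\]
a contradiction.
\end{proof}

\paragraph{The local costs.} Let $\mathcal A=\{1,\dots,N/4\}$ and $\mathcal B=\{N/2+1,\dots,3N/4\}$. Nodes in $\mathcal A$ hold the odd indices $j$, nodes in $\mathcal B$ hold the even ones, and the other nodes hold none. Put
\[
H_i(x)=2\sum_{j\text{ held by }i}(x_j-x_{j-1})^2+\delta\sum_{j=1}^m\Upsilon(x_j),\qquad f_i(x)=\frac{Lb^2}{16}H_i(x/b),
\]
where $b>0$ is defined by $(Lb/16)^2\delta^{3/2}=800\eps$. The average of the $H_i$ is $H$. Each $H_i$ is $(8+\delta)$-smooth and $\delta$-weakly convex, so Assumption \ref{a3} holds.

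Start at $x^0_j=b\max\{1-j/K,0\}$. For $m\ge K$,
\[
H(x^0/b)\le\frac1{2K}+\frac{\delta m}4=\cO(\delta m),\qquad \|\nabla H_i(x^0/b)\|^2\le K\Big(\frac4K+\frac\delta2\Big)^2=\cO(\delta m).
\]
Hence $\Delta\le C_1m\eps/\sqrt{L\ell}$ for an absolute constant $C_1$. Choose $m=\lfloor\sqrt{L\ell}\,\Delta_0/(C_1\eps)\rfloor$, so that $\Delta\le\Delta_0$. For $C$ large enough, the condition $\eps\le\ell\Delta_0/C$ ensures that $m\ge6K$.

\paragraph{Progress of a span method.} Initially all vectors lie in $E_{K-1}$. Let $j\ge K$. Since $\Upsilon'(0)=0$, the map $\nabla f_i$ sends $E_{j-1}$ into itself unless node $i$ holds $j$. If node $i$ holds $j+1$, it still sends $E_{j-1}$ into $E_{j-1}$ and $E_j$ into $E_{j+1}$.

So coordinate $j$ first appears at a holder of $j$. It must reach a holder of $j+1$ before coordinate $j+1$ can appear, and these two groups are more than $N/4$ links apart. After $R$ rounds, all vectors therefore lie in $E_k$ with $k=K+\lfloor4R/N\rfloor$.

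If $R\le Nm/8$, then $k+2K\le m$. Apply Lemma \ref{lem5} to the output divided by $b$, with $\lambda'=16\lambda/L\ge36\delta$. It gives $\|\nabla M_\lambda(x)\|^2\ge2\eps$. By \eqref{equiv}, $\|\nabla f(x)\|^2\ge(17/18)^2\,2\eps>\eps$. Finally, $N\ge2/\sqrt\rho$, so $Nm/8\ge c\sqrt{L\ell/\rho}\,\Delta_0/\eps$ for an absolute constant $c>0$.\qed

\end{document}
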